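\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\pto}{\stackrel{P}{\rightarrow}}

\title{An elementary proof of the asymptotic robustness\\ of studentized permutation tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Romano (2013) proved that a permutation test based on a studentized difference of asymptotically linear estimators is asymptotically valid for equality of parameters, even when the populations differ. We give a short proof of their theorem with no added assumptions. The random permutation is constructed so that the permuted statistic equals, up to $o_P(1)$, a difference of averages of i.i.d.\ variables that are independent of the data. The ordinary central limit theorem then applies. The proof uses neither Hoeffding's condition, nor a limit theorem for likelihood ratios, nor a combinatorial central limit theorem. It also covers the $k$-sample problem, and an example shows that the rate condition on the sample proportions cannot be omitted.
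\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62E20; secondary 62G10.\\
\textit{Key words and phrases.} Asymptotic linearity, permutation test, ranks, studentization.

\section{Introduction}\label{sec:intro}

Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ be independent random samples from distributions $P$ and $Q$ on an arbitrary measurable space. Put $N=m+n$ and pool the observations as
\[
Z=(Z_1,\dots,Z_N)=(X_1,\dots,X_m,Y_1,\dots,Y_n).
\]
For a permutation $\pi$ of $\{1,\dots,N\}$, write $Z_\pi=(Z_{\pi(1)},\dots,Z_{\pi(N)})$. A statistic $T$ has permutation distribution
\begin{equation}\label{eq:perm}
\hat R^T(t)=\frac1{N!}\sum_\pi I\{T(Z_\pi)\le t\}=\Pr\{T(Z_\Pi)\le t\mid Z\},
\end{equation}
where $\Pi$ is any uniformly distributed permutation independent of $Z$. The permutation test compares $T(Z)$ with $\hat r=\inf\{t:\hat R^T(t)\ge1-\alpha\}$. It rejects above $\hat r$, accepts below $\hat r$, and randomizes at $\hat r$ so as to have size exactly $\alpha$ when $P=Q$.

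Often the hypothesis says only that $P$ and $Q$ share the value of some parameter. The test may then have the wrong level even in the limit, as Romano \cite{Romano} showed for means and medians. Studentization was found to repair this by Neuhaus \cite{Neuhaus} for censored data and by Janssen \cite{Janssen} for means. Chung and Romano \cite{CR} proved that it does so for arbitrary asymptotically linear estimators. The strength of their theorem is that every assumption concerns i.i.d.\ sampling. The estimators need not be smooth, and nothing is assumed about their behavior on permuted data.

Their proof rests on four ingredients \cite[Section~5]{CR}. The first is the condition of Hoeffding \cite{Hoeffding}, which calls for the joint limit of the statistic under two independent permutations. The second is a version of Slutsky's theorem for randomization distributions. The third is a coupling of the data with a sample from a mixture of $P$ and $Q$. The fourth is the limit law of the likelihood ratio between hypergeometric and multinomial distributions, which yields contiguity. The multivariate results of Chung and Romano \cite{CR16} and Fogarty \cite{Fogarty} build on this argument; see Ritzwoller, Romano and Shaikh \cite{RRS} for a survey. In recent work on generalized permutation tests, Kim and Kim \cite{KK} take linearity under the permutation law as an assumption.

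The purpose of this article is to prove the theorem of \cite{CR} by a shorter and more elementary route. The key idea is that (\ref{eq:perm}) leaves us free to choose how $\Pi$ is generated. We generate it so that $T(Z_\Pi)$ is within $o_P(1)$ of a variable \emph{independent of the data}. Conditioning on $Z$ has no effect on such a variable, so one permutation and the usual rules for $o_P(1)$ terms suffice. There are two steps. First, permuted data are a mixture sample conditioned on how many observations come from each population. This conditioning multiplies the probability of any event concerning a single group by at most a constant, which disposes of the remainders and the variance estimators. Second, we arrange the values of the influence function in the same rank order as an auxiliary i.i.d.\ sample. The linear term is then close in mean square to its counterpart for the auxiliary sample.

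Both steps adapt classical devices. Comparing part of a conditioned sequence with an i.i.d.\ sequence is familiar from finite de Finetti theorems; see Diaconis and Freedman \cite{DF}. Closest to our first step is Theorem~1 of D\"umbgen, Samworth and Wellner \cite{DSW}, an explicit bound on the ratio of hypergeometric to binomial probabilities when the means agree and at most about half the urn is drawn. Tang and Polyanskiy \cite{TP} and Han and Niles-Weed \cite{HN} bound divergences between an entire permuted vector and an i.i.d.\ one, under conditions that exclude mutually singular populations. The second step is the method of H\'ajek \cite{Hajek} for linear rank statistics, in a setting where it takes only a few lines. What we contribute is the combination, which replaces all four ingredients above. None of these results is invoked. We use only the weak law of large numbers and the central limit theorem for i.i.d.\ variables, Stirling's formula, and routine facts about modes of convergence.

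Section~\ref{sec:two} states the two-sample theorems, and Section~\ref{sec:gen} treats $k$ samples. Section~\ref{sec:ingredients} isolates the two steps as lemmas. The proofs are given in full in the Appendix.

\section{The studentized two-sample test}\label{sec:two}

Let $\theta(\cdot)$ be a real parameter, and consider the hypothesis $H_0:\theta(P)=\theta(Q)$. Call an estimator sequence $\hat\theta_s$ \emph{asymptotically linear at} a distribution $G$ if, for $W_1,W_2,\dots$ i.i.d.\ $G$ and $s\to\infty$,
\begin{equation}\label{eq:linear}
s^{1/2}\bigl[\hat\theta_s(W_1,\dots,W_s)-\theta(G)\bigr]=s^{-1/2}\sum_{i=1}^s f_G(W_i)+o_P(1),
\end{equation}
where $f_G(W_1)$ has mean zero and variance $\sigma^2(G)\in(0,\infty)$. Call $\hat\sigma_s$ \emph{consistent at} $G$ if $\hat\sigma_s(W_1,\dots,W_s)\pto\sigma(G)$. The estimators need not be symmetric in their arguments. Suppose that, as $N\to\infty$,
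\begin{equation}\label{eq:rate2}
m/N=p+O(N^{-1/2})\qquad\text{for some }p\in(0,1),
\end{equation}
and let $\bar P=pP+(1-p)Q$. The next two results are Theorems 2.1 and 2.2 of \cite{CR}. Neither requires $H_0$ to be true.

\begin{theorem}\label{thm:basic}
Suppose that (\ref{eq:rate2}) holds and that $\hat\theta_s$ is asymptotically linear at $\bar P$. Let
\[
T=N^{1/2}\bigl[\hat\theta_m(X_1,\dots,X_m)-\hat\theta_n(Y_1,\dots,Y_n)\bigr],
\qquad \tau^2=\frac{\sigma^2(\bar P)}{p(1-p)}.
\]
Then $\sup_t|\hat R^T(t)-\Phi(t/\tau)|\pto0$.
\end{theorem}

\begin{theorem}\label{thm:student}
Suppose in addition that $\hat\sigma_s$ is consistent at $\bar P$. Let $S=T/V$, where
\[
V=\Bigl[\frac Nm\hat\sigma_m^2(X_1,\dots,X_m)+\frac Nn\hat\sigma_n^2(Y_1,\dots,Y_n)\Bigr]^{1/2}.
\]
Then $\sup_t|\hat R^S(t)-\Phi(t)|\pto0$.
\end{theorem}

Here and below, a statistic may be given any value when a denominator vanishes. Positivity of $\sigma(\bar P)$ is implicit in \cite{CR}, where $\tau$ also appears as a divisor.

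\begin{remark}\label{rem:level}
Chung and Romano also assume linearity and consistency at $P$ and $Q$. These are needed only for the observed statistic. Under $H_0$ they give $S(Z)\to N(0,1)$ in distribution, by the central limit theorem and Slutsky's theorem. By Theorem~\ref{thm:student}, the critical value $\hat r$ for $S$ tends in probability to $\Phi^{-1}(1-\alpha)$. Hence $\Pr\{S(Z)>\hat r\}$ and $\Pr\{S(Z)\ge\hat r\}$ both tend to $\alpha$, and so does the rejection probability, which lies between them.
\end{remark}

\section{Generalizations}\label{sec:gen}

\subsection{The $k$-sample test}\label{sec:k}

Now let $Z$ consist of $k\ge2$ independent random samples listed one after another. The $j$th has size $n_j$, is drawn from $P_j$, and occupies the block $B_j$ of positions in $\{1,\dots,N\}$, where $N=\sum_jn_j$. Suppose that
\begin{equation}\label{eq:rate}
n_j/N=p_j+O(N^{-1/2}),\qquad p_j>0,\quad j=1,\dots,k,
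\end{equation}
and let $\bar P=\sum_jp_jP_j$. Write $\hat\theta_{(j)}$ and $\hat\sigma_{(j)}$ for the estimators applied to block $B_j$. To test $H_0:\theta(P_1)=\dots=\theta(P_k)$, Chung and Romano use
\[
K=\min_{a\in\mathbb R}\sum_{j=1}^k\frac{n_j}{\hat\sigma_{(j)}^2}\bigl(\hat\theta_{(j)}-a\bigr)^2 .
\]
The minimizing $a$ is the weighted mean of the $\hat\theta_{(j)}$, so this is their statistic $T_{n,1}$. Let $G_{k-1}$ be the $\chi^2_{k-1}$ distribution function.

\begin{theorem}\label{thm:k}
Suppose that (\ref{eq:rate}) holds, that the $\hat\theta_{(j)}$ are asymptotically linear at $\bar P$ with a common function $f_{\bar P}$, and that the $\hat\sigma_{(j)}$ are consistent at $\bar P$. Then
\[
\sup_t|\hat R^K(t)-G_{k-1}(t)|\pto0.
\]
If also $H_0$ holds and, for each $j$, $\hat\theta_{(j)}$ is asymptotically linear and $\hat\sigma_{(j)}$ is consistent at $P_j$, then the rejection probability of the permutation test tends to $\alpha$.
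\end{theorem}

\subsection{The rate condition}

The printed statement of Theorem 3.1 in \cite{CR} asks only that $n_j/N\to p_j$. The rate (\ref{eq:rate}) is, however, assumed in Section~5.3 and Lemma~5.3 of that paper, and in Condition~1 of \cite{Fogarty}. The following example shows that all three theorems above would be false without it.

\begin{example}[Slowly converging proportions]
Take $k=2$, with $P_1$ uniform on $\{-1,1\}$ and $P_2$ uniform on $\{-2,2\}$. Let $\theta$ be the mean, so that $H_0$ holds, and let $n_1=\lfloor N/2+N^{3/4}\rfloor$, so that $p_1=1/2$. For a sample of size $s$, let $h_s$ be the fraction of observations equal to $\pm1$, let $\hat\sigma_s^2$ be the average of the squared observations, and set
\[
\hat\theta_s=\begin{cases}0,&\text{if }1/2+s^{-1/3}<h_s<3/4,\\ \text{the sample mean},&\text{otherwise.}\end{cases}
\]
Under $P_1$, $P_2$ and $\bar P$, the fraction $h_s$ is $1$, $0$ and $1/2+O_P(s^{-1/2})$, respectively. In each case $\hat\theta_s$ is the sample mean with probability tending to one, and linearity and consistency hold. In particular, $K(Z)$ has a $\chi_1^2$ limit.

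In either block of $Z_\Pi$, however, $sh_s$ is hypergeometric with mean $sn_1/N$ and variance at most $s/4$, where $s$ is the block size. So $h_s=1/2+N^{-1/4}+O_P(N^{-1/2})$, and with probability tending to one both estimates are zero. The permutation distributions of $T$, $S$ and $K$ therefore put mass $1-o_P(1)$ at zero. The test based on $K$ rejects the true hypothesis with probability tending to one.
\end{example}

\section{Two technical ingredients}\label{sec:ingredients}

We work in the setting of Section~\ref{sec:k}, which for $k=2$ is that of Section~\ref{sec:two}. For each of our statistics, written generically as $T$, we shall obtain a representation
\begin{equation}\label{eq:target}
T(Z_\Pi)=\zeta_N+o_P(1),\qquad \zeta_N\text{ independent of }Z,
\end{equation}
in which the distribution function $H_N$ of $\zeta_N$ converges to a continuous distribution function $H$.

This is enough. Fix $\varepsilon>0$ and put $\Delta_N=\Pr\{|T(Z_\Pi)-\zeta_N|>\varepsilon\mid Z\}$. By (\ref{eq:perm}) and independence,
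\[
H_N(t-\varepsilon)-\Delta_N\le\hat R^T(t)\le H_N(t+\varepsilon)+\Delta_N\qquad\text{for all }t.
\]
Here $\E\Delta_N\to0$. Being a continuous distribution function, $H$ is uniformly continuous, and $H_N\to H$ uniformly. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:conclusion}
\sup_t|\hat R^T(t)-H(t)|\pto0.
\end{equation}
The two lemmas below produce (\ref{eq:target}).

\subsection{A bound for one block}

\begin{lemma}\label{lem:block}
Suppose that (\ref{eq:rate}) holds, and let $\Pi$ be a uniform permutation independent of $Z$. There is a constant $C$ such that, for all large $N$, each block $B\in\{B_1,\dots,B_k\}$ and every measurable set $A$,
\[
\Pr\{(Z_{\Pi(i)})_{i\in B}\in A\}\le C\,\bar P^{\otimes|B|}(A).
\]
\end{lemma}

Thus a statistic that is $o_P(1)$ under i.i.d.\ sampling from $\bar P$ is also $o_P(1)$ on a permuted block. It matters that the block omits a positive fraction of the data. For mutually singular $P_j$, no such bound holds for the whole vector $Z_\Pi$. But each estimator sees only one block.

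\subsection{A rank construction}

\begin{lemma}\label{lem:rank}
Suppose that $n_j/N\to p_j>0$ for each $j$. Let $\int f^2\,d\bar P<\infty$, and let $F$ be the distribution function of $f$ under $\bar P$. For each $N$, one can construct a uniform permutation $\Pi$ and a vector $\xi=(\xi_1,\dots,\xi_N)$ of i.i.d.\ variables with distribution $F$, such that $\Pi$ is independent of $Z$, $\xi$ is independent of $Z$, and
\[
\E\Bigl(\sum_{i=1}^Nc_i\bigl[f(Z_{\Pi(i)})-\xi_i\bigr]\Bigr)^2\le\delta_N\sum_{i=1}^Nc_i^2
\]
for all constants $c_i$ that sum to zero. Here $\delta_N\to0$, and $\delta_N$ does not depend on the $c_i$.
\end{lemma}

The pair $(\Pi,\xi)$ is not claimed to be independent of $Z$, and need not be. Formula (\ref{eq:perm}) uses only the independence of $\Pi$, and (\ref{eq:target}) will use only that of $\xi$.

\section{Conclusion}

To first order, a permuted difference of asymptotically linear estimators is a difference of averages of i.i.d.\ variables that are independent of the data. Each assumption has a single role in showing this. The rate on the sample proportions gives the constant in Lemma~\ref{lem:block}. The finite variance and the fact that a difference has weights summing to zero give the approximation in Lemma~\ref{lem:rank}. After that, studentizing the difference or forming a quadratic statistic from $k$ samples requires only the arguments that one would use for the unpermuted statistic.

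\appendix
\section{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $(L_i,W_i)$, $1\le i\le N$, be i.i.d.\ pairs, where the label $L_i$ equals $j$ with probability $p_j$, and $W_i$ has law $P_j$ given $L_i=j$. The $W_i$ are i.i.d.\ $\bar P$. Let $M$ be the event that the label counts are $\mathbf n=(n_1,\dots,n_k)$. Given $M$, all arrangements of these labels are equally likely, and given the arrangement, the observations are independent with the laws named by their labels. The same description applies to $Z_\Pi$, so $Z_\Pi$ has the law of $(W_1,\dots,W_N)$ given $M$.

Put $r=N-|B|$, and let $b_r(\mathbf x)$ be the multinomial probability that $r$ labels have counts $\mathbf x$. The $r$ labels outside $B$ are independent of the pairs inside $B$. Once those pairs are known, $M$ prescribes the counts outside $B$. Therefore
\[
\Pr\{(Z_{\Pi(i)})_{i\in B}\in A\}=\frac{\Pr\{(W_i)_{i\in B}\in A,\ M\}}{\Pr(M)}
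\le\bar P^{\otimes|B|}(A)\,\frac{\max_{\mathbf x}b_r(\mathbf x)}{b_N(\mathbf n)}.
\]

It remains to check the standard fact that both terms of the last ratio have order $N^{-(k-1)/2}$. Write $g_\lambda(x)=e^{-\lambda}\lambda^x/x!$ and $g(x)=g_x(x)$. Then $b_r(\mathbf x)=\prod_jg_{rp_j}(x_j)/g(r)$ when $\sum_jx_j=r$, and $g(x)\sim(2\pi x)^{-1/2}$ by Stirling's formula. For $\lambda\ge1$,
\[
g(x)\,e^{-(x-\lambda)^2/\lambda}\le g_\lambda(x)\le g(\lfloor\lambda\rfloor).
\]
The lower bound, needed only for $x\ge1$, follows from $x\log(x/\lambda)\le x(x/\lambda-1)$. The upper bound holds because $g_\lambda(x)$ is maximized over $x$ at $\lfloor\lambda\rfloor$, and over $\lambda$ at $x$. Hence
\[
\frac{\max_{\mathbf x}b_r(\mathbf x)}{b_N(\mathbf n)}
\le\frac{g(N)}{g(r)}\prod_{j=1}^k\frac{g(\lfloor rp_j\rfloor)}{g(n_j)}\exp\Bigl\{\frac{(n_j-Np_j)^2}{Np_j}\Bigr\}.
\]
Since $r/N$ has a positive limit, every argument of $g$ here is of exact order $N$, and the ratios are bounded. The exponents are bounded by (\ref{eq:rate}).
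\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $U_1,\dots,U_N$ be i.i.d.\ uniform on $(0,1)$ and independent of $Z$, and let $\rho(i)$ be the rank of $U_i$. Let $\gamma$ be the permutation with $f(Z_{\gamma(1)})\le\dots\le f(Z_{\gamma(N)})$, ties being broken by index. With $F^{-1}(u)=\inf\{x:F(x)\ge u\}$, set
\[
\Pi=\gamma\circ\rho,\qquad \xi_i=F^{-1}(U_i),\qquad D_i=f(Z_{\Pi(i)})-\xi_i .
\]
Given $Z$, the permutation $\gamma$ is fixed and $\rho$ is uniform. So $\Pi$ is uniform and independent of $Z$. The $\xi_i$ are i.i.d.\ $F$ and independent of $Z$. Permuting the $U_i$ permutes the $D_i$, which are therefore exchangeable. If $\sum_ic_i=0$, it follows that
\[
\E\Bigl(\sum_ic_iD_i\Bigr)^2=\bigl(\E D_1^2-\E D_1D_2\bigr)\sum_ic_i^2\le2\,\E D_1^2\sum_ic_i^2 .
\]
We must show that $\E D_1^2\to0$. The law of $Z_{\Pi(1)}$ is $\sum_j(n_j/N)P_j\le\bar P/\min_jp_j$, so $D_1^2\le2f(Z_{\Pi(1)})^2+2\xi_1^2$ is uniformly integrable over $N$. It thus suffices to show that $D_1\pto0$, which is the consistency of a sample quantile.

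In detail, let $F_N$ be the empirical distribution function of $f(Z_1),\dots,f(Z_N)$. The law of large numbers in each sample gives $F_N(x)\pto F(x)$ for every $x$. Condition on $U_1=u$, where $u$ is a continuity point of $F^{-1}$; this excludes only countably many $u$. Put $x=F^{-1}(u)$ and fix $\varepsilon>0$. Then $F(x-\varepsilon)<u<F(x+\varepsilon)$, and $\rho(1)/N\pto u$. So with probability tending to one,
\[
F_N(x-\varepsilon)<\rho(1)/N<F_N(x+\varepsilon).
\]
On this event the $\rho(1)$th smallest value, which is $f(Z_{\Pi(1)})$, lies within $\varepsilon$ of $x=\xi_1$. Integrating over $u$ gives $\Pr\{|D_1|>\varepsilon\}\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:basic} and~\ref{thm:student}]
We keep $k$ general for the moment. Write $f=f_{\bar P}$ and $\sigma=\sigma(\bar P)$, and take $\Pi$ and $\xi$ from Lemma~\ref{lem:rank}. Let $\tilde\theta_j$ and $\tilde\sigma_j$ be the estimators evaluated on block $B_j$ of $Z_\Pi$. Apply Lemma~\ref{lem:block} to the set on which the remainder in (\ref{eq:linear}) exceeds $\varepsilon$ in absolute value. Since $N/n_j$ is bounded, this gives
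\[
N^{1/2}\bigl[\tilde\theta_j-\theta(\bar P)\bigr]=\frac{N^{1/2}}{n_j}\sum_{i\in B_j}f(Z_{\Pi(i)})+o_P(1).
\]
For $j\ne l$, take $c_i=N^{1/2}/n_j$ on $B_j$, $c_i=-N^{1/2}/n_l$ on $B_l$, and $c_i=0$ elsewhere. These weights sum to zero, and $\sum_ic_i^2=N/n_j+N/n_l$ is bounded. By Lemma~\ref{lem:rank},
\begin{equation}\label{eq:key}
N^{1/2}(\tilde\theta_j-\tilde\theta_l)=\eta_j-\eta_l+o_P(1),
\qquad\text{where }\eta_j=\frac{N^{1/2}}{n_j}\sum_{i\in B_j}\xi_i .
\end{equation}
The vector $\eta=(\eta_1,\dots,\eta_k)$ is independent of $Z$. Its coordinates are independent, and by the central limit theorem $\eta_j\to N(0,\sigma^2/p_j)$ in distribution.

For $k=2$, (\ref{eq:key}) reads $T(Z_\Pi)=\eta_1-\eta_2+o_P(1)$, and $\eta_1-\eta_2\to N(0,\tau^2)$. This has the form (\ref{eq:target}), so (\ref{eq:conclusion}) gives Theorem~\ref{thm:basic}.

If the variance estimators are consistent at $\bar P$, Lemma~\ref{lem:block} also gives $\tilde\sigma_j\pto\sigma$ for each $j$. For $k=2$, then, $V(Z_\Pi)\pto\tau$ and $S(Z_\Pi)=(\eta_1-\eta_2)/\tau+o_P(1)$. Now (\ref{eq:conclusion}) gives Theorem~\ref{thm:student}.
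\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
For $y\in\mathbb R^k$ and $w\in(0,\infty)^k$, let $\psi(y,w)=\min_a\sum_jw_j(y_j-a)^2$. This is the squared distance from the vector $(w_j^{1/2}y_j)_j$ to the line spanned by $(w_j^{1/2})_j$. It is continuous, it is unchanged when the same number is added to every $y_j$, and it has the $\chi^2_{k-1}$ law when the $y_j$ are independent $N(0,1/w_j)$.

In the notation of the previous proof, $K(Z_\Pi)=\psi(\tilde y,\tilde w)$ with probability tending to one, where by (\ref{eq:key}) and Lemma~\ref{lem:block},
\[
\tilde y_j=N^{1/2}(\tilde\theta_j-\tilde\theta_1)+\eta_1=\eta_j+o_P(1),
\qquad
\tilde w_j=\frac{n_j}{N\tilde\sigma_j^2}\pto w_j=\frac{p_j}{\sigma^2}.
\]
Since $\eta$ is bounded in probability, $K(Z_\Pi)=\psi(\eta,w)+o_P(1)$. The variable $\psi(\eta,w)$ is independent of $Z$ and has a $\chi^2_{k-1}$ limit, so (\ref{eq:conclusion}) gives the first assertion.

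For the second, let $\theta_0$ be the common value of the $\theta(P_j)$. The observed statistic $K(Z)$ is $\psi$ evaluated at the independent variables $N^{1/2}(\hat\theta_{(j)}-\theta_0)$, which have $N(0,\sigma^2(P_j)/p_j)$ limits, and at the weights $n_j/(N\hat\sigma_{(j)}^2)\pto p_j/\sigma^2(P_j)$. So $K(Z)$ also has a $\chi^2_{k-1}$ limit. By the first assertion $\hat r\pto G_{k-1}^{-1}(1-\alpha)$, and the rejection probability tends to $\alpha$ as in Remark~\ref{rem:level}.
\end{proof}

\end{document}
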